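\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{tikz}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\numberwithin{figure}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\Diamond$}}{\end{proof}}

\newcommand{\N}{\mathbb N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\up}[1]{\lfloor #1\rfloor}
\newcommand{\down}[1]{\lceil #1\rceil}
\newcommand{\sm}{\smallsetminus}

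\begin{document}

\title{End degrees and ubiquity in digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{infinite digraphs, ends, end degrees, Menger's theorem, ubiquity}
\subjclass[2020]{05C63, 05C20, 05C40}

\begin{abstract}
Hamann and Heuer expressed the combined in-degree of a countable end of a digraph through end-exhausting sequences, with values in $\N\cup\{\infty\}$.
We extend this duality to every end that contains a ray and to all cardinals, and we give it the form of the Erd\H os--Menger theorem: the optimal vertex sets are partial transversals of one system of disjoint tracks.
On the way we prove an Erd\H os--Menger theorem for ends of digraphs, which answers a question of Reich.
Finally, we construct a planar one-ended digraph that contains arbitrarily many, but not infinitely many, disjoint consistently oriented double rays.
This solves problems of Gut, Krill and Reich and of Hamann and Heuer.
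\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The study of end degrees goes back to Halin~\cite{Halin65}, who proved that an end of a graph with arbitrarily many disjoint one-way infinite paths contains infinitely many.
The maximum number of such paths plus the number of vertices dominating the end is its \emph{combined degree}.
Gollin and Heuer~\cite{GH} showed that this number, if countable, can be read off from sequences of finite separators that converge to the end.

Hamann and Heuer~\cite{HH} carried this over to Zuther's ends of digraphs~\cite{Zuther}, which are equivalence classes of rays and anti-rays.
The \emph{in-degree} $d^-(\omega)$ of an end $\omega$ is the maximum number of disjoint rays in~$\omega$.
The \emph{combined in-degree} $\Delta^-(\omega)$ adds the least size of a vertex set that keeps $\omega$ from reaching its dominating vertices and the rays in smaller ends.
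Their main theorem~\cite[Theorem~1.1]{HH} says that, for $1\le d^-(\omega)\le\aleph_0$, the number $\Delta^-(\omega)$ is the least value of $\liminf|U_i|$ over all \emph{$\omega$-exhausting} sequences $(U_i)_{i\in\N}$ of finite vertex sets.
All infinite values are identified there.
So for $d^-(\omega)=\aleph_0$ the theorem says only that both sides are infinite, and for larger $d^-(\omega)$ no exhausting sequence exists.

\medskip

Our main result treats every end that contains a ray, distinguishes infinite cardinals, and explains the equality by a structure.
We index the finite sets $U_i$ by an arbitrary directed set.
The \emph{width} of such a family is $\liminf|U_i|$ if this is finite, and $|\bigcup U_i|$ otherwise.
An exhausting family is \emph{$\omega$-defining} if it eventually cuts off from~$\omega$ every vertex on some tail of each member of~$\omega$; this is automatic for finite width.
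An \emph{$\omega$-track} is a ray in an end $\eta\le\omega$ or a dipath whose last vertex sends an infinite fan to~$\omega$.
A family is \emph{orthogonal} to a set $\cP$ of disjoint tracks if every $U_i$ consists of one vertex from each of finitely many tracks in~$\cP$, and every track is eventually represented.
Lastly, $\Delta^-_*(\omega)$ is the cardinal defined like $\Delta^-(\omega)$, except that all vertices with an infinite fan to~$\omega$ count as dominating.
The two parameters agree in $\N\cup\{\infty\}$, and they agree as cardinals in strongly connected digraphs.
Precise definitions are given in Sections~\ref{sec:prelims} and~\ref{sec:families}.

\begin{thm}\label{thm:main}
Let $\omega$ be an end of a digraph, and assume that $\omega$ contains a ray.
\begin{enumerate}[label={\rm(\roman*)}]
\item\label{main1} The least width of an $\omega$-defining family is the cardinal $\Delta^-_*(\omega)$.
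\item\label{main2} If $d^-(\omega)$ is finite, then $\Delta^-(\omega)=\Delta^-_*(\omega)$ is finite and is the least width of an $\omega$-exhausting family. Otherwise this least width is the cardinal $d^-(\omega)$.
\item\label{main3} In both {\rm\ref{main1}} and {\rm\ref{main2}}, the least width $\kappa$ is attained by a family that is orthogonal to a set of $\kappa$ disjoint $\omega$-tracks. If $\kappa\le\aleph_0$, this family can be chosen to be a sequence.
\end{enumerate}
\end{thm}

Parts \ref{main2} and~\ref{main3} contain the theorem of Hamann and Heuer, which our proof does not use.
Example~\ref{ex:cardinals} shows that neither the word `defining' nor the star can be dispensed with in~\ref{main1}.

The closest later work is by Reich~\cite{Reich}.
He extended Polat's version~\cite{Polat} of Menger's theorem for ends to digraphs, as an equality of cardinals, and used it to describe the combined degree by a family of disjoint tracks.
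He asked~\cite[Problem~1.3]{Reich} whether his Menger theorem can be strengthened in the manner of Aharoni and Berger~\cite{AB}; for undirected graphs, a result of this kind is due to Bruhn, Diestel and Stein~\cite{BDS}.
We answer his question affirmatively, and use the answer in the proof of Theorem~\ref{thm:main}.
The terminology is recalled in Sections~\ref{sec:prelims} and~\ref{sec:menger}.

\begin{thm}\label{thm:EM}
Let $(A,B)$ be a dispersed pair of sets of vertices and ends of a digraph, such that every end in~$A$ contains an anti-ray and every end in~$B$ contains a ray.
Then there are a set $\cT$ of disjoint clean $\up A$--$\down B$ tracks and an $A$--$B$ separator that consists of precisely one vertex from each track in~$\cT$.
\end{thm}

Reversing all edges turns Theorem~\ref{thm:main} into a statement about anti-rays.
For rays and anti-rays taken together, even the analogue of Halin's theorem was open: Hamann and Heuer~\cite[Problem~4.2]{HH} asked whether an end that contains $n$ rays and $n$ anti-rays, all disjoint, for every~$n$ contains infinitely many of each, all disjoint.
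A digraph $H$ is \emph{ubiquitous} if every digraph with arbitrarily many disjoint copies of~$H$ has infinitely many.
Halin~\cite{Halin70} proved that the undirected double ray is ubiquitous, and Gut, Krill and Reich~\cite[Problem~1.3]{GKR1} asked the same for the consistently oriented one.
This question, and the one for the disjoint union of a ray and an anti-ray, were reduced to one-ended digraphs in~\cite{HH2}.
All three questions have a negative answer.

\begin{thm}\label{thm:example}
There is a planar one-ended digraph $D$, with all in- and out-degrees at most~$2$, such that the following hold.
\begin{enumerate}[label={\rm(\roman*)}]
\item\label{ex1} For every $n\in\N$ there are $n$ disjoint consistently oriented double rays in~$D$.
\item\label{ex2} No anti-ray of~$D$ is disjoint from infinitely many pairwise disjoint rays, and no ray of~$D$ is disjoint from infinitely many pairwise disjoint anti-rays.
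\end{enumerate}
In particular, the consistently oriented double ray is not ubiquitous.
\end{thm}

A \emph{turn} of an oriented double ray is a vertex of in-degree or out-degree~$2$.
Gut, Krill and Reich~\cite[Theorem~1.3]{GKR2} proved that an oriented double ray with at least one turn is ubiquitous if and only if its number of turns is finite and odd.
Theorem~\ref{thm:example} settles the one remaining case.

\begin{cor}
An oriented double ray is ubiquitous if and only if its number of turns is finite and odd.\qed
\end{cor}

We fix our terminology in Section~\ref{sec:prelims} and link arbitrary vertex sets to an end in Section~\ref{sec:tracks}.
Theorem~\ref{thm:EM} is proved in Section~\ref{sec:menger} and Theorem~\ref{thm:main} in Section~\ref{sec:families}.
Section~\ref{sec:example}, which can be read independently, contains the construction for Theorem~\ref{thm:example}, and Section~\ref{sec:edge} adapts it to edge-disjointness.

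\section{Preliminaries}\label{sec:prelims}

We use the notation of~\cite{Diestel}. Throughout, $D$ is a digraph.
A \emph{dipath} is a finite directed path, possibly a single vertex.
An \emph{$X$--$Y$ dipath} meets $X$ precisely in its first vertex and $Y$ precisely in its last.
From now on all rays, anti-rays and double rays are consistently oriented: a \emph{ray} is directed away from its first vertex and an \emph{anti-ray} towards its last vertex.
Their infinite subpaths are their \emph{tails}.
We write $Pv$ and $vP$ for the parts of~$P$ up to and from a vertex~$v$.

For rays or anti-rays $Q$ and~$R$ we write $Q\le R$ if there are infinitely many disjoint $Q$--$R$ dipaths or, equivalently, if no finite vertex set meets all $Q$--$R$ dipaths.
The \emph{ends} of~$D$ are the equivalence classes of this preorder, and they inherit a partial order~$\le$.
Members of distinct ends have only finitely many common vertices.

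A vertex $v$ \emph{out-dominates} an end $\omega$ if for some, equivalently every, $R\in\omega$ there are infinitely many dipaths from $v$ to~$R$ that pairwise meet only in~$v$.
Such a vertex also out-dominates every end above~$\omega$.
\emph{In-domination} is defined with all directions reversed.
Let $A$ and~$B$ be sets of vertices and ends.
Following Reich~\cite{Reich}, we obtain $\down B$ from~$B$ by adding, for every end $b\in B$, all ends $\eta\le b$ and all vertices that out-dominate~$b$.
Dually, we obtain $\up A$ from~$A$ by adding, for every end $a\in A$, all ends $\eta\ge a$ and all vertices that in-dominate~$a$.

A dipath, ray, anti-ray or double ray \emph{begins in~$A$} if it has a first vertex in~$A$ or contains an anti-ray from an end in~$A$.
It \emph{terminates in~$B$} if it has a last vertex in~$B$ or contains a ray from an end in~$B$.
If it does both, it is an \emph{$A$--$B$ track}.
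An \emph{$\omega$-track} is a dipath or ray that terminates in $\down{\{\omega\}}$.

Now let $\omega$ be an end that contains a ray.
For a finite vertex set~$F$, let $[F]=[F]_\omega$ be the set of all vertices $v$ such that every ray in~$\omega$ starting at~$v$ meets~$F$.
Let $C(F,\omega):=V(D)\sm[F]$.
Note that $F\subseteq[F]$, and that $F'\subseteq[F]$ implies $[F']\subseteq[F]$.

\begin{lemma}\label{lem:basic}
Let $R\in\omega$ be a ray and let $F\subseteq V(D)$ be finite.
\begin{enumerate}[label={\rm(\roman*)}]
\item\label{b1} Every $\omega$-track that starts in $[F]$ meets~$F$.
\item\label{b2} All out-neighbours of vertices in $[F]\sm F$ lie in~$[F]$, and every ray in~$\omega$ has a tail outside~$[F]$.
\item\label{b3} Every ray and anti-ray in~$\omega$ has a tail all of whose vertices can be reached from~$R$ in $D-F$.
\end{enumerate}
\end{lemma}

\begin{proof}
An $\omega$-track that avoids~$F$ sends a dipath in $D-F$ to a tail of~$R$ that avoids~$F$.
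So its first vertex starts a ray of~$\omega$ in $D-F$, which proves~\ref{b1}.
Statement~\ref{b2} is immediate from the definition.
For~\ref{b3}, take a tail that avoids~$F$, and use that dipaths in $D-F$ lead from~$R$ to infinitely many of its vertices.
\end{proof}

A \emph{family} will always be a family $(U_i)_{i\in I}$ of finite vertex sets, where $I$ is a non-empty partially ordered set in which any two elements have an upper bound.
It is \emph{$\omega$-exhausting} if every ray in~$\omega$ meets some~$U_i$, and every ray in~$\omega$ that meets $U_i$ meets $U_j$ for all $j\ge i$.
For $I=\N$ this is the definition in~\cite{HH}.
The second condition is equivalent to $[U_i]\subseteq[U_j]$ for all $i\le j$, and the first says that every ray in~$\omega$ meets $\bigcup_i[U_i]$.
An $\omega$-exhausting family is \emph{$\omega$-defining} if every ray and every anti-ray in~$\omega$ has a tail in $\bigcup_i[U_i]$.

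The \emph{width} of a family is the least integer $k$ with $|U_i|\le k$ for cofinally many~$i$.
If there is no such~$k$, the width is the infinite cardinal $|\bigcup_iU_i|$.
The family is \emph{orthogonal} to a set $\cP$ of disjoint tracks if every vertex of every $U_i$ lies on a track in~$\cP$, and every track in~$\cP$ contains at most one vertex of each~$U_i$ and meets $U_i$ for all sufficiently large~$i$.
In this case its width is~$|\cP|$.

\section{Tracks towards an end}\label{sec:tracks}

An infinite vertex set need not be cut off from an end by a finite set.
The following theorem provides a substitute for the missing separator.
It rests on the ideas of Carmesin~\cite{Carmesin}, who proved that a vertex set can be linked to the closure of another one as soon as all its finite subsets can.
Our tight sets are a vertex version of his exact sets.
Choosing the finite linkages canonically allows us to avoid his transfinite construction, so we give a complete proof.

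\begin{thm}\label{thm:link}
Let $\omega$ be an end of~$D$ that contains a ray, and let $W\subseteq V(D)$.
Then there are a set $\cP$ of disjoint $\omega$-tracks starting in~$W$ and a family $(U_i)_{i\in I}$ orthogonal to~$\cP$ such that $W\subseteq\bigcup_i[U_i]$ and $[U_i]\subseteq[U_j]$ for all $i\le j$.
If $\cP$ is countable, we may take $I=\N$.
\end{thm}

\begin{proof}
Fix a ray $R\in\omega$.
For $X\subseteq V(D)$, let $\partial X$ be the set of vertices in~$X$ with an out-neighbour outside~$X$.
Call $X$ \emph{bounded} if $\partial X$ and $X\cap V(R)$ are finite.
If $X$ and~$Y$ are bounded, then so are $X\cup Y$ and $X\cap Y$, and
\begin{equation}\label{eq:sub}
|\partial(X\cup Y)|+|\partial(X\cap Y)|\le|\partial X|+|\partial Y|,
\end{equation}
because no vertex is counted more often on the left than on the right.

Call $B\subseteq V(D)$ \emph{independent} if $|B\cap X|\le|\partial X|$ for all bounded~$X$, and call a bounded set $X$ \emph{$B$-tight} if equality holds.
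Independence has finite character.
So there is a maximal independent subset $B$ of~$W$, and it extends to a maximal independent subset $B^*$ of~$V(D)$.
Every $B$-tight set $X$ is $B^*$-tight and satisfies $B\cap X=B^*\cap X$.

\begin{claim}\label{cl:cover}
The union of two $B$-tight sets is $B$-tight, and every finite subset of~$W$ lies in a $B$-tight set.
The same holds with $B^*$ and $V(D)$ in place of $B$ and~$W$.
\end{claim}

\begin{claimproof}
For $B$-tight $X$ and~$Y$, the right-hand side of~\eqref{eq:sub} equals $|B\cap(X\cup Y)|+|B\cap X\cap Y|$.
By independence, $X\cup Y$ is $B$-tight.
For $w\in B$ the set $\{w\}$ is $B$-tight.
For $w\in W\sm B$, any bounded set showing that $B\cup\{w\}$ is not independent is $B$-tight and contains~$w$.
The proof for $B^*$ is the same.
\end{claimproof}

In what follows, \emph{tight} means $B^*$-tight.
A \emph{linkage} of a tight set $X$ is a set of $|\partial X|$ disjoint dipaths in $D[X]$ from $B^*\cap X$ to~$\partial X$.

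\begin{claim}
Every tight set $X$ has a linkage.
\end{claim}

\begin{claimproof}
Otherwise, by Menger's theorem, some $S\subseteq X$ with $|S|<|\partial X|$ meets all dipaths from $B^*\cap X$ to~$\partial X$ in~$D[X]$.
Let $Y$ consist of~$S$ and all vertices that can be reached from $B^*\cap X$ in $D[X]-S$.
Then $Y\sm S$ avoids $\partial X$, so $\partial Y\subseteq S$.
Hence $Y$ is bounded and $|B^*\cap Y|=|\partial X|>|\partial Y|$, a contradiction.
\end{claimproof}

Fix a well-order of $E(D)$.
For distinct finite edge sets put $E_1<E_2$ if the largest element of their symmetric difference lies in~$E_2$.
This well-orders the finite edge sets.
For tight~$X$, let $\cL_X$ be the linkage of~$X$ with the least edge set.

\begin{claim}\label{cl:coherent}
Let $X\subseteq X'$ be tight.
Then the dipaths in $\cL_{X'}$ that start outside~$X$ avoid~$X$.
The others meet $X$ in initial segments, and these segments form~$\cL_X$.
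\end{claim}

\begin{claimproof}
If a dipath in $\cL_{X'}$ contains a vertex of~$X$, then it meets $\partial X$ at this vertex or later, since it either leaves~$X$ or ends in $X\cap\partial X'\subseteq\partial X$.
Exactly $|\partial X|$ of the dipaths start in~$X$.
So each of these contains exactly one vertex of~$\partial X$, and the remaining ones contain none.
Thus the remaining ones avoid~$X$, while the former meet $X$ in initial segments that form a linkage of~$X$.
If this linkage were not~$\cL_X$, then replacing it by~$\cL_X$ would give a linkage of~$X'$ with a smaller edge set.
\end{claimproof}

For $b\in B^*$, let $P_b$ be the union, over all tight $X\ni b$, of the dipath in~$\cL_X$ that starts at~$b$.
By Claims~\ref{cl:cover} and~\ref{cl:coherent}, the $P_b$ are disjoint dipaths and rays.
Moreover, for tight~$X$, those $P_b$ with $b\notin X$ avoid~$X$, and $\partial X$ consists of one vertex from each $P_b$ with $b\in X$, namely its last vertex in~$X$.

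\begin{claim}
Every $P_b$ is an $\omega$-track.
\end{claim}

\begin{claimproof}
Let $X$ be tight and $u\in\partial X$.
Let $Y$ consist of~$X$ and all vertices that can be reached from~$u$ by a dipath meeting $X$ only in~$u$.
Then $\partial Y\subseteq\partial X\sm\{u\}$, so $|\partial Y|<|B^*\cap Y|$ and $Y$ is not bounded.
Hence some dipath from~$u$ to $R-X$ meets $X$ only in~$u$.

Now let $F$ be finite.
If $P_b$ is a ray, choose a tight $X$ that contains $F$ and an initial segment of~$P_b$ extending beyond all vertices of~$F$ on~$P_b$.
The vertex $u$ of $P_b$ in~$\partial X$ is not in~$F$, so we obtain a dipath from $P_b$ to~$R$ in $D-F$.
Thus $P_b\le R$.
If $P_b$ is finite, choose a tight $X\supseteq F\cup V(P_b)$.
Then $u$ is the last vertex of~$P_b$, and we obtain a non-trivial dipath from $u$ to~$R$ that meets $F$ at most in~$u$.
Thus $u$ out-dominates~$\omega$.
\end{claimproof}

Put $\cP:=\{P_b\mid b\in B\}$.
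Let $X$ be $B$-tight.
No ray of~$\omega$ lies inside~$X$, since all but finitely many of any disjoint dipaths from it to~$R$ would meet~$\partial X$.
So $X\subseteq[\partial X]$.
By Lemma~\ref{lem:basic}\,\ref{b2}, the set $[\partial X]$ is bounded and $\partial[\partial X]\subseteq\partial X$.
By independence it is $B$-tight, with $\partial[\partial X]=\partial X$.

Let $I$ be the set of all $B$-tight $X$ with $X=[\partial X]$, ordered by inclusion, and put $U_X:=\partial X$.
By the previous paragraph and Claim~\ref{cl:cover}, the set $I$ is directed and covers~$W$, and $(U_X)_{X\in I}$ is as required.
Every $X\in I$ is determined by the finite set~$\partial X$, which lies on~$\cP$.
So if $\cP$ is countable, then so is~$I$, and we can pass to a cofinal non-decreasing sequence.
\end{proof}

\section{The Erd\H os--Menger theorem for ends}\label{sec:menger}

This section contains the proof of Theorem~\ref{thm:EM}.
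We reduce it to the following theorem.

\begin{thm}[Aharoni and Berger~\cite{AB}]\label{thm:AB}
For any vertex sets $X$ and~$Y$ in a digraph there are a set $\cP$ of disjoint $X$--$Y$ dipaths and a set that consists of precisely one vertex from each dipath in~$\cP$ and meets every $X$--$Y$ dipath.
\end{thm}

Let $A$ and~$B$ be sets of vertices and ends with no end in common.
The pair $(A,B)$ is \emph{dispersed} if for every end $a\in A$ some finite vertex set $S_a$ meets all $\{a\}$--$B$ tracks, and for every end $b\in B$ some finite vertex set $S_b$ meets all $A$--$\{b\}$ tracks.
A vertex set $S$ is an \emph{$A$--$B$ separator} if it meets all $A$--$B$ tracks and both $(A,S)$ and $(S,B)$ are dispersed.
An $A$--$B$ track is \emph{clean} if it has no vertex in~$A$ except possibly its first, and none in~$B$ except possibly its last.\footnote{In~\cite{Reich}, tracks have no inner vertices in $A\cup B$ by definition. We let $S_a$ and $S_b$ meet all tracks, and we exclude common ends. Both conventions are needed already for the equality of cardinals. Indeed, take a ray $z_0z_1\ldots$, its reversed edges, and a vertex $v$ with the edges $z_0v$ and $vz_i$ for all~$i$, and let $B$ consist of the unique end. For $A=B$, and for $A=V(D)$, there is a clean $\up A$--$\down B$ track but no clean $A$--$B$ track.}

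For the rest of this section, every end in~$A$ contains an anti-ray and every end in~$B$ contains a ray.
Each of the next two lemmas has a \emph{dual}, obtained by reversing all edges.

\begin{lemma}\label{lem:dispersed}
Let $(A,B)$ be dispersed.
\begin{enumerate}[label={\rm(\roman*)}]
\item\label{d1} For every end $b\in B$, the set $S_b$ meets every dipath or anti-ray that begins in $\up A$ and has its last vertex in $C(S_b,b)$.
\item\label{d2} If $Y$ is the set of last vertices of disjoint dipaths and anti-rays that begin in $\up A$, then $(Y,B)$ is dispersed.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $P$ is a counterexample to~\ref{d1}, with last vertex~$v$.
Let $R\in b$ be a ray in $D-S_b$ starting at~$v$.
By the dual of Lemma~\ref{lem:basic}\,\ref{b1} we may assume that $P$ begins in~$A$.
As $b\notin A$, the intersection of $P$ and~$R$ is finite.
If $w$ is the last vertex of~$R$ on~$P$, then $PwR$ is an $A$--$\{b\}$ track avoiding~$S_b$, a contradiction.

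In the situation of~\ref{d2}, the set $Y\cap C(S_b,b)$ is finite by~\ref{d1}.
Its union with $S_b$ meets every ray in~$b$ that starts in~$Y$.
\end{proof}

For vertex sets $Z$ and~$C$, let $\partial_ZC$ be the set of vertices of~$C$ that lie in~$Z$ or have an in-neighbour outside~$C$.
Adapting a notion from~\cite{AB}, we call $(C,\cL)$ a \emph{wave} with respect to~$Z$ if $\cL$ is a set of disjoint dipaths and rays in~$D[C]$ that terminate in $\down B$, and $\partial_ZC$ is the set of their first vertices.
Every member of~$\cL$ then meets $\partial_ZC$ only in its first vertex.

\begin{lemma}\label{lem:wave}
Let $Z$ be a vertex set such that $(Z,B)$ is dispersed.
Then there is a wave $(C,\cL)$ with respect to~$Z$ such that $C$ contains all vertices in $\down B$ and a tail of every ray in every end in~$B$.
\end{lemma}

\begin{proof}
The set of vertices in $\down B$ forms a wave with trivial dipaths.
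Next let $b\in B$ be an end, and let $F$ be a finite set of least size with $Z\subseteq[F]_b$.
Apply Theorem~\ref{thm:link} to $b$ and $W=F$.
The resulting set $\cP$ is finite, and $F\subseteq[U_i]_b$ for some~$i$.
Then $Z\subseteq[U_i]_b$, so $|F|\le|U_i|\le|\cP|$.
Hence every vertex of~$F$ starts a track in~$\cP$.
These tracks meet $F$ only in their first vertices, so by Lemma~\ref{lem:basic}\,\ref{b1} they lie in $C_b:=F\cup C(F,b)$.
By Lemma~\ref{lem:basic}\,\ref{b2} we have $\partial_ZC_b\subseteq F$, and $C_b$ contains a tail of every ray in~$b$.
So $C_b$ forms a wave with those tracks in~$\cP$ that start in $\partial_ZC_b$.

It remains to unite all these waves.
Given waves $(C,\cL)$ and $(C',\cL')$, consider $y\in\partial_Z(C\cup C')$.
If $y\in C$, then $y\in\partial_ZC$, and we keep its track from~$\cL$.
Otherwise $y\in\partial_ZC'$, and we follow its track from~$\cL'$.
If this track reaches~$C$, then its first vertex $z$ in~$C$ lies in $\partial_ZC$, and we continue along the track from~$\cL$ that starts at~$z$.
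Since $z\in C'\sm\partial_ZC'$, we have $z\notin\partial_Z(C\cup C')$.
So no track from~$\cL$ is used twice, and we obtain a wave on $C\cup C'$.

In this way we add the waves on the sets $C_b$ one by one, along a well-order.
At a limit step let $C$ be the union of the earlier sets~$C_\alpha$.
A vertex $y\in\partial_ZC$ lies in $\partial_ZC_\alpha$ whenever it lies in~$C_\alpha$, so its track has not changed since $y$ first appeared.
We keep this track.
Any two of the kept tracks belong to a common earlier wave, so they are disjoint.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:EM}]
We begin as in the proof of~\cite[Lemma~5.1]{Reich}.
Let $\cR$ be a maximal set of disjoint rays in ends in~$B$, and let $Z$ consist of the vertices in $\down B$ and the vertices of the rays in~$\cR$.
Then every ray in an end in~$B$ meets~$Z$.
Let $a\in A$ be an end, and let $K$ be the set of last vertices of anti-rays of~$a$ in $D-S_a$.
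By the dual of Lemma~\ref{lem:dispersed}\,\ref{d1}, no vertex of $\down B$ lies in~$K$, and every vertex of~$K$ on a ray in~$\cR$ precedes a vertex of~$S_a$ on that ray.
So $K\cap Z$ is finite, and $S_a\cup(K\cap Z)$ shows that $(A,Z)$ is dispersed.

The dual of Lemma~\ref{lem:wave} now gives a set $X$ that contains all vertices in $\up A$ and a tail of every anti-ray in every end in~$A$, with the following property.
Let $X'$ be the set of vertices of~$X$ that lie in~$Z$ or have an out-neighbour outside~$X$.
Then $X'$ is the set of last vertices of a set $\cL_A$ of disjoint dipaths and anti-rays in $D[X]$ that begin in $\up A$.
By Lemma~\ref{lem:dispersed}\,\ref{d2}, the pair $(X',B)$ is dispersed.
A ray in an end in~$B$ that starts in~$X$ meets~$Z$, and hence meets~$X'$.
So $(X,B)$ is dispersed as well.

Let $(C,\cL_B)$ be a wave with respect to~$X$ as in Lemma~\ref{lem:wave}.
We claim that
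\begin{equation}\label{eq:overlap}
X\cap C\subseteq X'\cap\partial_XC.
\end{equation}
Any $y\in X\cap C$ lies in $\partial_XC$, so it starts a member of~$\cL_B$.
If this member is trivial, then $y$ lies in $\down B$ and hence in~$Z$.
Otherwise its second vertex lies in $C\sm\partial_XC$ and hence outside~$X$.
In both cases $y\in X'$.

Apply Theorem~\ref{thm:AB} to $X$ and~$C$, to obtain a set $\cP$ of dipaths and a vertex set~$S$.
Every $P\in\cP$ starts in~$X'$ and ends in $\partial_XC$; for trivial~$P$ this is~\eqref{eq:overlap}.
Extend $P$ by the member of~$\cL_A$ that ends at its first vertex and by the member of~$\cL_B$ that starts at its last vertex.
By~\eqref{eq:overlap}, a member of~$\cL_A$ can meet one of~$\cL_B$ only in the last vertex of the former, which is then the first vertex of the latter.
If either of the two is used, this vertex is a trivial dipath in~$\cP$.
So the extensions are disjoint $\up A$--$\down B$ tracks, and $S$ consists of one vertex from each.

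On each extension, all vertices from $\up A$ lie on its part from~$\cL_A$, and all vertices from $\down B$ on its part from~$\cL_B$.
We cut it at the last of the former and the first of the latter vertices, where these exist.
This makes it clean, and it still contains its dipath from~$\cP$.
Finally, every $A$--$B$ track contains an $X$--$C$ dipath and thus meets~$S$, and the pairs $(S,B)$ and $(A,S)$ are dispersed by Lemma~\ref{lem:dispersed}\,\ref{d2} and its dual.
\end{proof}

\section{End-exhausting families}\label{sec:families}

We now turn to Theorem~\ref{thm:main}.
Throughout this section, $\omega$ is an end of~$D$ and $R\in\omega$ is a ray.

Let $d^-(\omega)$ be the largest cardinality of a set of disjoint rays in~$\omega$.
This exists: an end with arbitrarily many disjoint rays has infinitely many~\cite[Theorem~3.1]{HH}, and an infinite maximal set of disjoint rays has the largest cardinality because every ray in~$\omega$ meets it.
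Let $\omega^-$ be the set of ends $\eta<\omega$ that contain a ray.
Let $\Dom(\omega)$ be the set of vertices that out-dominate~$\omega$, and let $\dom(\omega)$ consist of those among them that can be reached from every ray in~$\omega$.

As in~\cite{HH}, for $M\subseteq V(D)$ we say that $S\subseteq V(D)$ \emph{separates $\omega^-\cup M$ from~$\omega$} if every ray and anti-ray in~$\omega$ has a tail $Q$ such that $S$ meets all dipaths from $Q$ to~$M$ and all rays in ends in~$\omega^-$ that start on~$Q$.
If $S$ is finite, then by Lemma~\ref{lem:basic}\,\ref{b3} it suffices to find one ray $Q\in\omega$ with this property.
We put
\begin{align*}
\Delta^-(\omega)&:=d^-(\omega)+\min\{|S|\mid S\text{ separates }\omega^-\cup\dom(\omega)\text{ from }\omega\},\\
\Delta^-_*(\omega)&:=d^-(\omega)+\min\{|S|\mid S\text{ separates }\omega^-\cup\Dom(\omega)\text{ from }\omega\}.
\end{align*}
Clearly $d^-(\omega)\le\Delta^-(\omega)\le\Delta^-_*(\omega)$, and $\dom(\omega)=\Dom(\omega)$ if $D$ is strongly connected.

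\begin{lemma}\label{lem:lower}
An $\omega$-exhausting family of finite width~$k$ is $\omega$-defining, and its existence implies $\Delta^-_*(\omega)\le k$.
\end{lemma}

\begin{proof}
Let $(U_i)_{i\in I}$ be the family.
Passing to a cofinal subset of~$I$, we may assume that $|U_i|\le k$ for all~$i$.
Fix an ultrafilter on~$I$ that contains all sets $\{j\mid j\ge i\}$; the phrase `almost all' refers to it.
Let $S$ be the set of vertices that lie in almost all~$U_i$, so that $|S|\le k$, and let $Y:=\bigcup_i[U_i]$.
Every vertex of~$Y$ lies in almost all~$[U_i]$.
Hence Lemma~\ref{lem:basic} yields the following.
\begin{enumerate}[label=(\arabic*)]
\item\label{l1} A vertex in $Y\sm S$ has all its out-neighbours in~$Y$ and is not in $\Dom(\omega)$, since it lies in $[U_i]\sm U_i$ for some~$i$.
\item\label{l2} There are at most $k-|S|$ disjoint $\omega$-tracks in $D[Y\sm S]$, since each of them meets almost all~$U_i$.
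\end{enumerate}
Every tail of~$R$ meets~$Y$, so some tail $Q$ of~$R$ starts in~$Y$ and avoids~$S$.
Let $W$ be the set of vertices that can be reached from~$Q$ in $D-S$.
By~\ref{l1}, we have $W\subseteq Y\sm S$ and $W\cap\Dom(\omega)=\varnothing$.
By Lemma~\ref{lem:basic}\,\ref{b3}, the set $W$ contains a tail of every member of~$\omega$, so the family is $\omega$-defining.

As $S$ is finite, we may identify the ends of $D-S$ with those of~$D$.
In $D-S$ the pair $(V(Q),\omega^-)$ is dispersed, because $\omega\not\le\eta$ for all $\eta\in\omega^-$.
Let $\cT$ and~$S'$ be the set of tracks and the separator that Theorem~\ref{thm:EM} provides for this pair.
The tracks in~$\cT$ lie in~$W$, which avoids $\Dom(\omega)$, so they are rays in ends in~$\omega^-$.
Any finitely many of them, together with any finitely many disjoint rays in~$\omega$, have pairwise disjoint tails in~$W$.
So~\ref{l2} gives $d^-(\omega)+|S'|\le k-|S|$.
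The ray $Q$ shows that the finite set $S\cup S'$ separates $\omega^-\cup\Dom(\omega)$ from~$\omega$.
Hence $\Delta^-_*(\omega)\le k$.
\end{proof}

The next proof uses Halin's rerouting method, as does the proof of~\cite[Theorem~3.1]{HH}.

\begin{lemma}\label{lem:many}
If there are infinitely many disjoint $\omega$-tracks that start on~$R$, then $d^-(\omega)$ is infinite.
\end{lemma}

\begin{proof}
Let $T_1,T_2,\ldots$ be such tracks and let $n\in\N$.
Every ray $P$ that meets infinitely many $T_s$ lies in~$\omega$.
Indeed, given a finite set~$F$, it meets some $T_s$ that avoids~$F$, and this yields dipaths in $D-F$ from $R$ to~$P$ and from $P$ to~$R$.

Suppose that $P_1,\ldots,P_n$ are disjoint $\omega$-tracks with marked vertices $x_j\in V(P_j)$, and let $F$ be the vertex set of $\bigcup_jP_jx_j$.
We shall find disjoint $\omega$-tracks $P_j'$ with marked vertices $x_j'$ such that $P_j'x_j'$ extends $P_jx_j$ and $x_j'$ lies on some $T_s$ that avoids~$F$.
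Starting from $T_1,\ldots,T_n$ and iterating this step, we obtain $n$ disjoint rays each of which meets infinitely many~$T_s$.
This will prove the lemma.

For every~$j$, choose $2n$ dipaths from $x_jP_j$ to the first vertices of $2n$ distinct tracks $T_s$ that avoid~$F$.
We require that these dipaths meet each other and~$F$ at most in the last vertex of~$P_j$, if there is one.
They can be found one by one, since $P_j$ is an $\omega$-track and every tail of~$R$ contains the first vertices of all but finitely many~$T_s$.
Let $H_0$ be the union of all these dipaths and, for each~$j$, a finite initial segment of $x_jP_j$ that contains the first vertices of its $2n$ dipaths.
On every $T_s$ that was used, choose a vertex $y_s$ after which $T_s$ avoids~$H_0$.
Let $H$ be the union of $H_0$ and the dipaths $T_sy_s$.

A set of fewer than $n$ vertices misses some~$P_j$.
Each of its vertices then lies on at most one of the $2n$ dipaths chosen for~$j$, and on at most one~$T_s$.
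So the set misses one of these dipaths together with its track~$T_s$.
By Menger's theorem, $H$ contains $n$ disjoint dipaths from $\{x_1,\ldots,x_n\}$ to the set of vertices~$y_s$.
Now $H$ meets $F$ only in the~$x_j$, and it meets each $y_sT_s$ only in~$y_s$.
So we may extend these dipaths by the $P_jx_j$ and the $y_sT_s$, and mark the vertices~$y_s$.
\end{proof}

\begin{lemma}\label{lem:finite}
If $d^-(\omega)$ is finite, then $\Delta^-(\omega)$ and $\Delta^-_*(\omega)$ are finite and equal.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:link} with $W=V(R)$.
By Lemma~\ref{lem:many}, the number $k:=|\cP|$ is finite.
Given a ray $R'\in\omega$, take $k+1$ disjoint $R$--$R'$ dipaths and an index $i$ such that they all start in~$[U_i]$.
One of them avoids $U_i$ and therefore ends in~$[U_i]$.
So the family is $\omega$-exhausting, and $\Delta^-(\omega)\le\Delta^-_*(\omega)\le k$ by Lemma~\ref{lem:lower}.

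Now let $S$ be a finite set that separates $\omega^-\cup\dom(\omega)$ from~$\omega$, and let $Q$ be a corresponding tail of~$R$.
Take a maximal set of disjoint dipaths in $D-S$ from $Q$ to $\Dom(\omega)$.
It is finite by Lemma~\ref{lem:many}.
None of its dipaths ends in $\dom(\omega)$, so for each of them there is a ray in~$\omega$, and hence a tail of~$R$, from which its last vertex cannot be reached.
Thus some tail $Q'$ of~$Q$ reaches no vertex on any of these dipaths.
By maximality, $S$ meets every dipath from $Q'$ to $\Dom(\omega)$.
So $S$ separates $\omega^-\cup\Dom(\omega)$ from~$\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(U_i)_{i\in I}$ be an $\omega$-defining family of width~$\kappa$.
If $\kappa$ is finite, then $\Delta^-_*(\omega)\le\kappa$ by Lemma~\ref{lem:lower}.
Otherwise $\bigcup_iU_i$ has size~$\kappa$.
It meets every ray in~$\omega$, and by Lemma~\ref{lem:basic}\,\ref{b1} it separates $\omega^-\cup\Dom(\omega)$ from~$\omega$.
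So again $\Delta^-_*(\omega)\le\kappa$.

Conversely, let $S$ be a set of least size that separates $\omega^-\cup\Dom(\omega)$ from~$\omega$.
Let $W$ be the set of vertices $v$ such that every $\omega$-track starting at~$v$ meets~$S$ or is a ray in~$\omega$.
Then $W$ contains a tail of every member of~$\omega$.
So Theorem~\ref{thm:link} gives an $\omega$-defining family that is orthogonal to a set $\cP$ of disjoint $\omega$-tracks starting in~$W$.
Its width is $|\cP|\le|S|+d^-(\omega)=\Delta^-_*(\omega)$.
This proves~\ref{main1}.
Together with Lemmas~\ref{lem:lower} and~\ref{lem:finite}, it also proves~\ref{main2} for finite~$d^-(\omega)$.

Let $d^-(\omega)$ be infinite.
By Lemma~\ref{lem:lower}, every $\omega$-exhausting family has infinite width.
The union of its sets meets every ray in~$\omega$, so its width is at least $d^-(\omega)$.
Now apply Theorem~\ref{thm:link} to the vertex set $W$ of a maximal set of disjoint rays in~$\omega$.
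As every ray in~$\omega$ meets~$W$, we obtain an $\omega$-exhausting family, and its width is $|\cP|\le|W|\le d^-(\omega)$.
This completes the proof of~\ref{main2}.

All our optimal families come from Theorem~\ref{thm:link}, which proves~\ref{main3}.
\end{proof}

\begin{example}\label{ex:cardinals}
Let $\kappa$ be an uncountable cardinal and let $R=r_0r_1\ldots$ be a ray.
In both of the following digraphs every ray meets $R$ infinitely often, and the end $\omega$ of~$R$ has in-degree~$\aleph_0$.

First add $\kappa$ new vertices and join each of them in both directions to all vertices of~$R$.
They lie in $\dom(\omega)$, and any infinite set of them has an infinite subset on a ray.
So a set that separates $\dom(\omega)$ from~$\omega$ contains all but finitely many of them, and $\Delta^-(\omega)=\Delta^-_*(\omega)=\kappa$.
As there is an $\omega$-exhausting sequence, exhausting families do not determine the combined in-degree as a cardinal.

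Alternatively, give every $r_n$ its own $\kappa$ new out-neighbours, each with edges to all $r_m$ with $m>n$.
Now $\omega^-$ and $\dom(\omega)$ are empty, so $\Delta^-(\omega)=\aleph_0$.
The new vertices lie in $\Dom(\omega)$, and for every set $S$ of fewer than $\kappa$ vertices some ray passes through infinitely many new vertices outside~$S$.
So $\Delta^-_*(\omega)=\kappa$, and every $\omega$-defining family has width at least~$\kappa$.
\end{example}

\section{Example}\label{sec:example}

We now construct the digraph for Theorem~\ref{thm:example}.
As in the counterexamples in~\cite{GKR1}, we start with finite systems of growing size and let different systems intersect.
As in~\cite[Theorem~4.1]{HH}, planarity forces rays to meet anti-rays.
The new ingredient is that the rays wind back and forth around a cylinder, each time by just less than a full turn.

We draw $D$ on the cylinder $(\mathbb R/\mathbb Z)\times\mathbb R$ and lift curves to the plane~$\mathbb R^2$.
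The second coordinate is the \emph{height}, and `left' and `right' refer to the first coordinate in the plane.
For every $k\ge1$, choose numbers
\[
\ell_{k,1}<\dots<\ell_{k,k}<a_{k,1}<\dots<a_{k,k}<r_{k,1}<\dots<r_{k,k}
\]
in the open interval $I_k:=(\frac1{k+1},\frac1k)$.
For $1\le j\le k$, let $A_{k,j}$ be the image on the cylinder of the half-line $\{a_{k,j}\}\times[2k,\infty)$, directed downwards.
Let $R_{k,j}$ be the image of the polygonal line, directed upwards, whose corners are the points $(\ell_{k,j},t)$ for even $t\ge2k$ and $(r_{k,j}-1,t)$ for odd $t>2k$.
We call these $2k$ curves the \emph{strands of type~$k$}; see Figure~\ref{fig:cylinder}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=0.9,yscale=0.85]
\begin{scope}
\clip (0,0) rectangle (12,4);
\foreach \mm in {0,6,12}{
  \foreach \xx/\col in {1/blue,3/red,5/orange}{
    \draw[\col,thick,dashed] ({\xx+\mm},0) -- ({\xx+\mm},4);
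    \draw[\col,thick] ({\xx+\mm-0.4},0) -- ({\xx+\mm-5.6},2) -- ({\xx+\mm-0.4},4);
  }
}
\end{scope}
\draw[gray] (0,0) -- (12,0) node[right,black] {$t$};
\draw[gray] (0,2) -- (12,2) node[right,black] {$t+1$};
\draw[gray] (0,4) -- (12,4) node[right,black] {$t+2$};
\end{tikzpicture}
\caption{Two periods of the lifted drawing, for even~$t$ and three types. A solid line stands for the parallel rays of one type, directed upwards, and a dashed line for its anti-rays, directed downwards.}
\label{fig:cylinder}
\end{figure}

The lifts of the curves $R_{k,j}$ have the same order from left to right at all integer heights, so these curves are pairwise disjoint.
The first coordinate of the polygonal line defining $R_{k,j}$ ranges over $[r_{k,j}-1,\ell_{k,j}]$.
Hence $R_{k,j}$ is disjoint from all $A_{k,i}$, while for $m\ne k$ it crosses every $A_{m,i}$ once between any two consecutive integer heights at which both are present.

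The vertices of~$D$ are the crossing points of the strands and their points of integer height.
The edges are the directed segments between consecutive vertices on a strand.
So $D$ is planar, its in- and out-degrees are at most~$2$, and only finitely many vertices lie below any given height.
The $R_{k,j}$ are rays and the $A_{k,j}$ are anti-rays of~$D$.
A vertex of integer height lies on exactly one strand, whose type we call the \emph{type} of the vertex.

For an integer~$t$, \emph{layer~$t$} is the part of the drawing with heights in $[t,t+1]$.
An \emph{ascent} of layer~$t$ is a dipath from height~$t$ to height $t+1$ whose inner vertices have heights strictly in between.
A \emph{descent} is such a dipath from height $t+1$ to height~$t$.
Ascents start and end on strands $R_{k,j}$, and descents on strands $A_{k,j}$.

In an even layer, every lifted edge runs vertically downwards or diagonally up and to the left.
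In particular, an edge that leaves a lift of some $R_{k,j}$ leaves it to its left side.
This gives the following.
\begin{equation}\label{eq:left}
\parbox{0.86\linewidth}{A lifted dipath within an even layer never moves to the right. If it starts on a lift of some $R_{k,j}$, then it never gets to the right of this lift.}
\end{equation}
The odd layers are mirror images of the even ones, with the roles of the numbers $\ell_{k,j}$ and~$r_{k,j}$ exchanged.

\begin{lemma}\label{lem:type}
If an ascent and a descent of the same layer are disjoint, then their four end vertices have the same type.
\end{lemma}

\begin{proof}
By symmetry we may assume that the number $t$ of the layer is even.
Lift the ascent so that it leads from $(\ell_{k,j},t)$ to some point $(p,t+1)$.
By~\eqref{eq:left} we have $p\le r_{k,j}-1$.
Lift the descent so that it leads from $(q',t+1)$ to $(q,t)$ with $\ell_{k,j}-1<q<\ell_{k,j}$.
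Then $q\le q'$ by~\eqref{eq:left}.
Moreover $q\ge a_{k,1}-1$, since this is the position of the first lifted vertical strand to the right of $\ell_{k,j}-1$.
The two lifts are disjoint arcs across the strip $\mathbb R\times[t,t+1]$, so $q<\ell_{k,j}$ implies $q'<p$.
Altogether,
\[
a_{k,1}-1\le q\le q'<p\le r_{k,j}-1.
\]
Thus $p$, $q$ and~$q'$ lie in $I_k-1$, and all four end vertices have type~$k$.
\end{proof}

\begin{lemma}\label{lem:nozigzag}
Let $t$ be an integer, and let $P$ be a dipath from height $t-1$ to height $t+1$ whose inner vertices have heights strictly in between.
Then $P$ has exactly one vertex of height~$t$.
\end{lemma}

\begin{proof}
By symmetry we may assume that $t$ is even.
Lift~$P$, and let $x_0,\ldots,x_s$ be the first coordinates of its vertices of height~$t$, in their order on~$P$.
At each of these vertices $P$ follows a strand, so it changes the layer.
Hence $P$ consists of an ascent of layer $t-1$, then $s$ arches that lie alternately in layer~$t$ and in layer $t-1$, and finally an ascent of layer~$t$.
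The upper arches lead to the left and the lower arches to the right.

Suppose that $s>0$.
Then $s\ge2$ and $x_1<x_0$.
We claim that $x_1<x_m<x_0$ for all $m\ge2$.
A lower arch that starts in $[x_1,x_0)$ leads to the right and cannot cross the first ascent, so it ends in $(x_1,x_0)$.
An upper arch that starts in $(x_1,x_0)$ cannot cross the first arch, so it ends in $(x_1,x_0)$, too.
The claim follows by induction.
But then the final ascent starts underneath the first arch and has to cross it, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Let $P$ be a ray and $Q$ an anti-ray of~$D$ that are disjoint.
The heights of their vertices are unbounded.
So for all large~$t$, the ray $P$ contains an ascent of layer~$t$, and $Q$ contains a descent of layer~$t$.
By Lemma~\ref{lem:type}, the end vertices of all these ascents and descents have one common type~$k_t$.
Furthermore, $P$ contains a dipath from height~$t$ to height $t+2$ whose inner vertices have heights strictly in between.
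By Lemma~\ref{lem:nozigzag}, this dipath is an ascent of layer~$t$ followed by an ascent of layer $t+1$.
Hence $k_t=k_{t+1}$ for all large~$t$.
We denote this eventual value by $k(P,Q)$.
It can be read off from $P$ alone, and also from $Q$ alone.

Fix an anti-ray~$Q$, and let $P_1,\ldots,P_n$ be pairwise disjoint rays that avoid~$Q$.
The number $k:=k(P_i,Q)$ depends only on~$Q$.
In a sufficiently high layer, the rays $P_i$ contain $n$ disjoint ascents that start on the strands $R_{k,1},\ldots,R_{k,k}$, so $n\le k$.
The same argument with descents bounds the number of disjoint anti-rays that avoid a given ray.
This proves~\ref{ex2}.

For $k\ne m$, the strands $R_{k,j}$ and $A_{m,i}$ have infinitely many common vertices.
It follows that all strands lie in one end.
No ray $P$ avoids both $A_{1,1}$ and~$A_{2,1}$, since otherwise $1=k(P,A_{1,1})=k(P,A_{2,1})=2$.
Applying this to tails, we see that every ray meets $A_{1,1}$ or $A_{2,1}$ infinitely often.
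Likewise, every anti-ray meets $R_{1,1}$ or $R_{2,1}$ infinitely often.
So $D$ has only one end.

The strands of type~$n$ are $n$ rays and $n$ anti-rays in this end, and they are pairwise disjoint.
By~\cite[Proposition~4.4]{HH}, any digraph with such a system in one end contains $n$ disjoint double rays, which proves~\ref{ex1}.
By~\ref{ex2}, there are not infinitely many disjoint double rays in~$D$.
\end{proof}

\section{Edge-disjoint double rays}\label{sec:edge}

Bowler, Carmesin and Pott~\cite{BCP} proved that an undirected graph with arbitrarily many edge-disjoint double rays has infinitely many.
Splitting vertices as in~\cite[Theorem~6.2]{HH}, we see that this result does not extend to digraphs either.

\begin{thm}
There is a planar digraph of maximum total degree~$3$ that contains $n$ disjoint double rays for every $n\in\N$, but not infinitely many edge-disjoint double rays.
\end{thm}

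\begin{proof}
In the digraph $D$ of Section~\ref{sec:example}, replace every crossing point $v$ by an edge $v^-v^+$, where $v^-$ receives the two incoming edges of~$v$ and $v^+$ sends its two outgoing edges.
The two incoming edges are consecutive around~$v$, so the resulting digraph $D'$ is planar.
Disjoint double rays of~$D$ yield disjoint double rays of~$D'$.
A double ray of~$D'$ that contains $v^-$ or~$v^+$ uses the edge $v^-v^+$, and one that contains an unsplit vertex uses its only outgoing edge.
Hence contracting the edges $v^-v^+$ turns edge-disjoint double rays of~$D'$ into disjoint double rays of~$D$, and the assertion follows from Theorem~\ref{thm:example}.
\end{proof}

\end{document}
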